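\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Zeta functions of graphs with free and amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clair proved that the $L^2$ zeta function of a $\Z$-periodic graph of
width $n$ lives on a compact Riemann surface with at most $2^n$ sheets.
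This paper finds the correct form of that theorem for other groups.
For virtually free groups, the zeta function is given by a critical value
of an explicit rational function, and there are at most $2^{Cn^2}$
sheets. The order $n^2$ is optimal unless the group is virtually cyclic.
For amenable groups that are not virtually cyclic there is no bound at
all. In particular, the zeta function of every connected $\Z^d$-periodic
graph with $d\geq 2$, regular or not, is singular over only finitely many
points but has infinitely many sheets.
\end{abstract}

\maketitle

\section{Introduction}
The Ihara zeta function of a finite graph is rational. Clair and
Mokhtari-Sharghi~\cite{cms} defined a version for infinite periodic
graphs, and the basic problem about it is to describe its analytic
continuation.

Let $\Gamma$ be a finitely generated group. A \emph{$\Gamma$-graph} is a
graph $Y$ on which $\Gamma$ acts freely and without inversions, so that
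$X=Y/\Gamma$ is finite. Loops and multiple edges are allowed. Its $L^2$
zeta function is
\[
  Z_Y(u)=\prod_{\gamma}\bigl(1-u^{\ell(\gamma)}\bigr)^{-1/\abs{\Gamma_\gamma}},
\]
where $\gamma$ runs over the $\Gamma$-orbits of primitive
non-backtracking cycles, $\ell(\gamma)$ is the length, and
$\Gamma_\gamma$ is the stabilizer. Write $\delta$ for the adjacency
operator, $Q+I$ for the diagonal operator of vertex degrees, and
$\Delta_u=I-\delta u+Qu^2$. For small $u$, \cite[Theorem 0.3]{cms} gives
\begin{equation}\label{eq:ihara}
  Z_Y(u)^{-1}=(1-u^2)^{-\chi(X)}\Det_\Gamma\Delta_u .
\end{equation}

The main theorem of~\cite{clair} concerns $\Gamma=\Z$. It gives a formula
for $Z_Y$ and extends $Z_Y$ to a compact Riemann surface with at most
$2^n$ sheets over $\C P^1$. One may take for $n$ the \emph{width} of $Y$,
the number of edges crossing from one period to the next. Width makes
sense for every $\Gamma$ (Section~\ref{sec:prelim}). Let
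$\sigma_\Gamma(n)$ be the supremum of the number of sheets over all
connected $\Gamma$-graphs of width at most $n$, a transcendental zeta
function counting as $\infty$. The results of this paper are collected in
Theorem~\ref{thm:main}, which says that for large $n$,
\[
 \sigma_\Gamma(n)=
 \begin{cases}
  2^{\Theta(n)}&\text{if $\Gamma$ is virtually $\Z$,}\\
  2^{\Theta(n^2)}&\text{if $\Gamma$ is virtually free, but not virtually cyclic,}\\
  \infty&\text{if $\Gamma$ is amenable, but not virtually cyclic.}
 \end{cases}
\]
The lower bounds are attained by regular graphs, and they pass from a
subgroup to the whole group. So among groups that are amenable or contain
a free group of rank two, which include all linear groups and all
hyperbolic groups, Clair's theorem holds with an exponential bound exactly
for the virtually cyclic ones.

For free groups, Theorem~\ref{thm:formula} is the explicit formula and
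Theorem~\ref{thm:extend} is the upper bound. That $Z_Y$ is algebraic in
this case is not new. It follows from a theorem of Kassel and
Reutenauer~\cite{kr}, extending Kontsevich~\cite{kontsevich}, applied to
the non-backtracking matrix. They start from the algebraicity of the
logarithmic derivative~\cite{sauer,bg} and apply an arithmetic criterion,
which yields neither a formula nor a degree bound. The formula given here
is of Bethe type. Its closest precedent is the formula of Banks, Breuer,
Garza-Vargas, Seelig and Simon~\cite{bbgss} for periodic Jacobi matrices on
trees, and it uses the first-return decomposition familiar from random
walks~\cite{woess}. The main new point is the matching lower bound,
Theorem~\ref{thm:generic}. It comes from counting solutions of a quadratic
matrix equation, using weights borrowed from Strassen's degeneration of
matrix multiplication~\cite{strassen}.

For amenable groups, Theorem~\ref{thm:amenable} gives conditions under
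which \emph{every} connected $\Gamma$-graph has a transcendental zeta
function. For Cayley graphs this is a question about cogrowth series.
There, superpolynomial growth was treated by Bell and Mishna~\cite{bm}, and
polynomial growth of even degree is covered by a theorem of Jungen
(see~\cite{ps}). The use of the transcendence of $\pi$ in such questions
is found in Flajolet~\cite{flajolet}. Irregular graphs need a different
argument, because $Z_Y$ is then no longer a transform of the spectral
measure of $\delta$. Theorem~\ref{thm:abelian} shows that the behavior
found by Clair for the square grid~\cite{grid} occurs for every connected
$\Z^d$-graph with $d\geq2$. Section~\ref{sec:examples} contains examples.

One would like to know that only virtually free groups have all their zeta
functions algebraic. This is a weak form of a folklore conjecture on
cogrowth (see~\cite{aer}), and it is not proved here. For a one-ended
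hyperbolic group we obtain only $\sigma_\Gamma(n)\geq2^{cn^2}$, and the
quadratic lower bound does not reach groups such as non-amenable Tarski
monsters. The constants in the exponents are not determined.

\subsection{Voltages and determinants}\label{sec:prelim}
Orient the edges of $X$ and choose a lift $\tilde x$ of each of its $v$
vertices. An edge from $x$ to $y$ lifts to an edge from $\tilde x$ to
$g\tilde y$, and $g\in\Gamma$ is its \emph{voltage}. Let $W$ be the
$v\times v$ matrix over $\Z[\Gamma]$ whose $(x,y)$ entry is the sum of the
voltages of the edges from $x$ to $y$. Then $\delta=W+W^*$, where $*$
transposes the matrix and inverts group elements. Every $W$ with
nonnegative coefficients arises from a $\Gamma$-graph.

Fix a finite generating set, with word length $\abs g$. For a matrix with
entries $\sum_g c_{xy}(g)g$, put $\abs W=\sum_{x,y,g}\abs{c_{xy}(g)}\abs g$.
The \emph{width} of $Y$ is the least value of $\abs W$ over all choices of
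lifts. Changing the generating set changes it by a bounded factor. When
$\Gamma=\Z=\langle t\rangle$, the exponent in Clair's bound is the degree
of $\det\Delta_u$ in $t$. This is at most the width, since each oriented
edge contributes a matrix of rank one.

For a power series $f(u)$, put $\deg f=[\C(u,f):\C(u)]$. When this is
finite, $f$ extends to a meromorphic function on a compact Riemann surface
with $\deg f$ sheets over $\C P^1$.

The trace $\Tr_\Gamma$ of a matrix over $\C[\Gamma]$ is the sum of the
coefficients of the identity along the diagonal. It extends to all bounded
$\Gamma$-equivariant operators on $l^2(VY)$. For a matrix $A$ of power
series with constant term $I$, put $\Det_\Gamma A=\exp\Tr_\Gamma\Log A$.
Then $d\log\Det_\Gamma A=\Tr_\Gamma(A^{-1}dA)$, so $\Det_\Gamma$ is
multiplicative. Also $\Det_\Gamma(I-AB)=\Det_\Gamma(I-BA)$. The determinant
of a matrix over a subgroup may be computed in that subgroup. Finally, if
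$\Gamma'\leq\Gamma$ has index $k$, then $Y$ is also a $\Gamma'$-graph, and
as such its zeta function is $Z_Y^k$.

\section{Graphs with free group actions}\label{sec:free}
Let $F$ be free on $t_1,\dots,t_r$, and fix nonnegative integers
$n_1,\dots,n_r$ with sum $n$. Put $t_{-i}=t_i^{-1}$ and $n_{-i}=n_i$. A
matrix of \emph{type} $(n_1,\dots,n_r)$ is a $2n\times2n$ matrix divided
into blocks indexed by $\pm1,\dots,\pm r$, the block $(i,j)$ having size
$n_i\times n_j$. Let $J$ be the matrix with $t_iI$ in each block $(i,-i)$
and zero elsewhere.

Let $\m$ be the maximal ideal of a ring of formal power series over $\C$.
For a matrix $T$ of this type with entries in $\m$, put
\[
  D(T)=\Det_F(I-TJ).
\]
Every zeta function of an $F$-graph will be expressed through $D$.

\subsection{The explicit formula}
For a block diagonal matrix $R$ with blocks $R_{\pm1},\dots,R_{\pm r}$,
define
\[
  \Phi(T,R)=\frac{\det(I-TR)}{\prod_{i=1}^r\det(I-R_{-i}R_i)}.
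\]

\begin{Prop}\label{prop:critical}
There is a unique block diagonal $R$ with entries in $\m$ such that
\begin{equation}\label{eq:crit}
  \bigl[(I-TR)^{-1}T\bigr]_{ii}=(I-R_{-i}R_i)^{-1}R_{-i},
  \qquad i=\pm1,\dots,\pm r.
\end{equation}
It is a critical point of $\Phi(T,\cdot)$, and $D(T)=\Phi(T,R)$. Moreover,
\begin{equation}\label{eq:dlog}
  d\log D=-\tr(H\,dT),\qquad\text{where } H=R(I-TR)^{-1}.
\end{equation}
Transposing $T$ transposes $R$ and $H$ and leaves $D$ unchanged.
\end{Prop}

\begin{proof}
Write~\eqref{eq:crit} as
$R_{-i}=(I-R_{-i}R_i)[(I-TR)^{-1}T]_{ii}$. If $R$ is changed by terms in
$\m^k$, the right side changes by terms in $\m^{k+1}$. This proves
uniqueness. For the rest, we may assume that the entries of $T$ are
independent variables.

For a word $w=(i_1,\dots,i_k)$ put
$T_w=T_{-i_1,i_2}T_{-i_2,i_3}\cdots T_{-i_{k-1},i_k}$. This word contributes
$T_wt_{i_1}\cdots t_{i_k}$ to the block $(i_1,-i_k)$ of $J(TJ)^{k-1}$.
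Regard $w$ as a walk in the Cayley tree of $F$, and call it an
\emph{excursion} if it returns to its starting point at the last step and
not before. An excursion beginning with $i$ consists of $i$, then a
sequence of excursions none of which begins with $-i$, then $-i$. Let $R_i$
be the sum of $T_w$ over the excursions beginning with $i$. Then
\[
  R_{-i}=T_{ii}+\sum_{k\geq1}\ \sum_{j_1,\dots,j_k\neq i}
  T_{ij_1}R_{j_1}T_{j_1j_2}\cdots R_{j_k}T_{j_ki}.
\]
The same sum without the restriction on the $j$'s is the left side
of~\eqref{eq:crit}. Cutting its terms at each occurrence of $R_i$ turns it
into $R_{-i}+R_{-i}R_iR_{-i}+\cdots$, which proves~\eqref{eq:crit}.

A nonempty closed walk is a sequence of excursions in exactly one way. So
the coefficient of the identity in $J(I-TJ)^{-1}$ is $R+RTR+\cdots=H$.
Since $d\log D=-\Tr_F(J(I-TJ)^{-1}dT)$, this proves~\eqref{eq:dlog}.

Now differentiate $\Phi$:
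\[
 d\log\Phi=-\tr(H\,dT)+\sum_{i=\pm1,\dots,\pm r}\tr\Bigl(
 \bigl((I-R_{-i}R_i)^{-1}R_{-i}-[(I-TR)^{-1}T]_{ii}\bigr)dR_i\Bigr).
\]
The sum vanishes by~\eqref{eq:crit}, so $R$ is a critical point. Then
$D(T)$ and $\Phi(T,R(T))$ have the same logarithmic differential, and both
equal $1$ at $T=0$. The last assertion follows by
transposing~\eqref{eq:crit} and using uniqueness.
\end{proof}

Let $Y$ be an $F$-graph of width $n$. Subdividing every edge into $L$
edges replaces $Z_Y(u)$ by $Z_Y(u^L)$. This does not change $\deg Z_Y$,
because a polynomial relation for $Z_Y(u^L)$ splits according to the
exponents of $u$ modulo $L$. So we may assume that $n_i$ edges of $X$ have
voltage $t_i$, where $\sum n_i=n$, and that all other voltages are trivial.
Then
\[
  \delta=\delta_0+\iota J\iota^\top .
\]
Here $\delta_0$ is the adjacency matrix of the edges with trivial voltage,
and $\iota$ is a $v\times2n$ matrix of zeros and ones. Its columns in block
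$i$ mark the initial vertices of the edges with voltage $t_i$, and its
columns in block $-i$ mark their terminal vertices.

\begin{Thm}\label{thm:formula}
With $Y$ as above, put $K=I-\delta_0u+Qu^2$ and
$T=u\,\iota^\top K^{-1}\iota$. Let $R$ be the solution of~\eqref{eq:crit}
that vanishes at $u=0$. Then
\[
  Z_Y(u)^{-1}=(1-u^2)^{-\chi(X)}\,
  \frac{\det\bigl(K-u\,\iota R\,\iota^\top\bigr)}
       {\prod_{i=1}^r\det(I-R_{-i}R_i)}.
\]
\end{Thm}

\begin{proof}
Since $\Delta_u=K(I-uK^{-1}\iota J\iota^\top)$, we have
$\Det_F\Delta_u=\det K\cdot D(T)$. In the same way
$\det(K-u\iota R\iota^\top)=\det K\cdot\det(I-TR)$. Now
apply~\eqref{eq:ihara} and Proposition~\ref{prop:critical}.
\end{proof}

\subsection{The meromorphic extension}
Clearing denominators in~\eqref{eq:crit} gives equations of high degree.
Keeping $H$ as a second unknown makes them bilinear.

\begin{Prop}\label{prop:bezout}
Suppose $T$ is symmetric, and put $m=\sum_{i=1}^rn_i(n_i+1)$. Then $D(T)$
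is algebraic over the field $\C(T)$ generated by the entries of $T$, of
degree at most
\[
  \binom{n(2n+1)+m}{m}\leq2^{3n^2+2n}.
\]
\end{Prop}

\begin{proof}
The matrices $H$ and $R$ are symmetric, so they have $n(2n+1)$ and $m$
free entries. The matrix $G=(I-TR)^{-1}T$ satisfies $G=T+THT$ and $RG=HT$.
Therefore
\[
  H=R+RTH,\qquad (T+THT)_{ii}=R_{-i}+R_{-i}(HT)_{ii}.
\]
Keep the entries on and above the diagonal in each equation. The result
is a square system over $\C(T)$, of degree at most one in $H$ and at most
one in $R$. Modulo $\m$, its Jacobian at our solution is that of the system
$H=R$, $R=0$, and so is invertible. Hence the solution is isolated, as are
all of its conjugates over $\C(T)$.

By the multihomogeneous B\'ezout theorem~\cite{ms}, $a+b$ equations of
bidegree at most $(1,1)$ in two groups of $a$ and $b$ unknowns have at most
$\binom{a+b}{b}$ isolated solutions. This bounds the degree of
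$\C(T,H,R)$ over $\C(T)$, and that field contains $D(T)=\Phi(T,R)$.
Finally, $m\leq n(n+1)$.
\end{proof}

\begin{Thm}\label{thm:extend}
Let $\Gamma$ be virtually free, and let $Y$ be a $\Gamma$-graph of width
at most $n$, where $n\geq1$. Then $Z_Y$ extends to a meromorphic function
on a compact Riemann surface with at most $2^{Cn^2}$ sheets. The constant
$C$ depends only on $\Gamma$ and its generating set. For a free group with
a free basis, there are at most $2^{3n^2+2n}$ sheets.
\end{Thm}

\begin{proof}
The matrix $T$ of Theorem~\ref{thm:formula} is symmetric with entries in
$\C(u)$, so Proposition~\ref{prop:bezout} settles the free case.

In general, let $F\leq\Gamma$ be free of index $k$. Lift the vertices of
$Y/F$ to the points $c\tilde x$, with $c$ in a fixed set of representatives
of the cosets $Fc$. An edge of $X$ with voltage $g$ is covered by $k$ edges
of $Y/F$, and each of their voltages is a product of $\abs g$ Schreier
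generators or their inverses. So $Y$ has width $O(n)$ as an $F$-graph. Its
zeta function as an $F$-graph is $Z_Y^k$, and $\deg Z_Y\leq k\deg Z_Y^k$.
\end{proof}

\subsection{A quadratic matrix equation}
The lower bound rests on one example, the equation $V=A+BV^2C$ for an
unknown $d\times d$ matrix $V$.

\begin{Prop}\label{prop:quadratic}
The map $(V,B,C)\mapsto(V-BV^2C,B,C)$ on triples of complex $d\times d$
matrices is dominant, of degree at least $2^{d(d+1)/6}$.
\end{Prop}

\begin{proof}
By the inverse function theorem, it is enough to find one fiber with that
many nondegenerate points. Take $B=C=U^{-1}$. We must then choose an
invertible $U$ and a matrix $A'$ so that
\begin{equation}\label{eq:model}
  V^2-UVU=A'
\end{equation}
has many nondegenerate solutions.

Index rows and columns by $0,\dots,h$, where $h=d-1$. The integers
$w_{ij}=2ij+j^2-2hj$ satisfy
\[
  w_{ik}+w_{kj}+w_{ji}+h^2=(i+j+k-h)^2 .
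\]
Choose an integer $L$ so large that
\[
  e_{ij}=w_{ij}+w_{ji}+h^2+L(4h+2-4i-4j)
\]
is positive for $i+j\leq h$ and negative for $i+j>h$. For
$\varepsilon\neq0$, let $U$ be diagonal and put
\[
  U_{ii}=\varepsilon^{L(2h+1-4i)},\qquad
  A'_{ij}=\varepsilon^{-w_{ji}-h^2},\qquad
  V_{ij}=\varepsilon^{w_{ij}}x_{ij}.
\]
After division by $A'_{ij}$, entry $(i,j)$ of~\eqref{eq:model} reads
\[
  \sum_{k=0}^h\varepsilon^{(i+j+k-h)^2}x_{ik}x_{kj}
  -\varepsilon^{e_{ij}}x_{ij}=1.
\]
When $i+j>h$, multiply this equation by $\varepsilon^{-e_{ij}}$. The system
is now polynomial in $\varepsilon$, and at $\varepsilon=0$ it becomes
\[
  x_{ij}=0\quad(i+j>h),\qquad\qquad x_{ik}x_{kj}=1\quad(i+j+k=h).
\]

For $i+j\leq h$, label $x_{ij}$ by the triple $(i,j,h-i-j)$. If $i+j+k=h$,
the labels of $x_{ji}$, $x_{ik}$, $x_{kj}$ are the three cyclic rotations of
$(j,i,k)$. So the second group of equations splits into independent
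systems, one for each rotation class of triples. A class of size three
gives $xy=yz=zx=1$, and a class of size one gives $x^2=1$. Each of these
systems has two nondegenerate solutions. There are $d(d+1)/2$ triples,
hence at least $d(d+1)/6$ classes. The resulting solutions remain distinct
and nondegenerate for small $\varepsilon\neq0$.
\end{proof}

\subsection{Determinants of large degree}
It remains to find this equation inside a determinant with integer
coefficients and a single variable.

\begin{Thm}\label{thm:generic}
Let $F$ have rank two and let $J$ have type $(2d,2d)$. There is a symmetric
matrix $E$ with even integer entries such that
\[
  \deg\Det_F\bigl(I-z(E+J)\bigr)\geq2^{d(d+1)/6}.
\]
\end{Thm}

\begin{proof}
We will use the fact that substitution does not raise degrees. Suppose a
power series $f(x_1,\dots,x_p)$ has degree $N$ over $\C(x)$, and $\psi(y)$
is a tuple of polynomials without constant terms. Then $f(\psi(y))$ has
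degree at most $N$ over $\C(y)$. Indeed, take a polynomial relation for
$f(x+\psi(y))$ and set the $x_j$ to zero one at a time, each time first
dividing the relation by the largest possible power of $x_j$.

Let $N$ be the degree of $D(T)$ over $\C(T)$ for the generic symmetric
matrix $T$ of type $(2d,2d)$. It is finite by
Proposition~\ref{prop:bezout}. We first show that $N\geq2^{d(d+1)/6}$.

Let $J_0$ and $D_0$ be the objects of type $(d,d)$, and let $T_0$ be the
generic matrix of that type, with no symmetry imposed. Then
\[
 \begin{pmatrix}0&T_0\\T_0^\top&0\end{pmatrix}
 \begin{pmatrix}0&J_0\\J_0&0\end{pmatrix}
 =\begin{pmatrix}T_0J_0&0\\0&T_0^\top J_0\end{pmatrix}.
\]
The first factor is symmetric, and the second is $J$ up to a simultaneous
permutation of rows and columns. So $D_0(T_0)D_0(T_0^\top)=D_0(T_0)^2$ is
obtained from $D$ by substitution, and the field $\C(T_0,D_0^2)$ has degree
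at most $N$ over $\C(T_0)$. Being algebraic over $\C(T_0)$, this field is
closed under partial derivatives. By~\eqref{eq:dlog} it contains the
entries of $H$, and therefore those of $R=H(I+T_0H)^{-1}$. Thus every
complex linear combination of the entries of $R$ has degree at most $N$.

Now let $A,B,C$ be generic $d\times d$ matrices and $\lambda$ another
variable. Specialize $T_0$ to the matrix whose only nonzero blocks are
\[
  T_{-i,-i}=A,\qquad T_{-i,1}=B,\qquad T_{1,2}=\lambda I,\qquad
  T_{2,-i}=C\qquad(i=1,2).
\]
Let $V$ be the power series solution of $V=A+\lambda BV^2C$, and put
$R_1=R_2=V$ and $R_{-1}=R_{-2}=0$. Then both sides of~\eqref{eq:crit}
vanish for $i>0$, and for $i<0$ the equation reads $A+\lambda BV^2C=V$. By
uniqueness, this is the specialization of $R$.

Some linear combination of the entries of $V$ is a primitive element for
$\C(A,B,C,\lambda,V)$ over $\C(A,B,C,\lambda)$. So this extension has degree
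at most $N$. The larger field is generated by $\lambda$ and the entries of
$V$, $\lambda B$ and $C$, and these are algebraically independent by a count
of transcendence degrees. Hence the degree of the extension is that of the
map in Proposition~\ref{prop:quadratic}. This proves $N\geq2^{d(d+1)/6}$.

Next let $E$ be a generic symmetric matrix, and put
$T=z(I-zE)^{-1}$. Then
\[
  f=\Det_F\bigl(I-z(E+J)\bigr)=\det(I-zE)\,D(T)\in\C[E][[z]].
\]
Since $\C(E,z)=\C(T,z)$, the series $f$ has degree $N$ over $\C(E,z)$. Let
$\Omega\in\C[E][z,y]$ be irreducible over $\C(E)$ with $\Omega(z,f)=0$.
The field $\C(E)$ is algebraically closed in $\C(E)((z))$, hence in
$\C(E)(z,f)$. So $\Omega$ is absolutely irreducible. By the
Bertini--Noether theorem~\cite[Proposition 9.4.3]{fj}, it remains
irreducible in $\C[z,y]$, and of degree $N$ in $y$, for all values of $E$ in
a nonempty Zariski open set. Such a set contains a matrix with even
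integer entries.
\end{proof}

\section{Graphs with amenable group actions}\label{sec:amenable}
In this section $\Gamma$ is infinite and amenable, and $Y$ is connected.
No regularity is assumed. If $\chi(X)\geq0$, then the fundamental group of
$X$ is cyclic and so is its quotient $\Gamma$. We therefore suppose that
$\chi(X)<0$.

\subsection{The first singularity}
For $u>0$, let $\lambda(u)$ be the least eigenvalue of the matrix
$I-\delta_Xu+Qu^2$ of the finite graph $X$. By Perron--Frobenius it is
simple and has a positive unit eigenvector $\varphi$, and both depend
analytically on $u$. We have $\lambda(u)\to1$ as $u\to0$. At $u=1$ the
eigenvector is constant, so $\lambda(1)=0$ and $\lambda'(1)=-2\chi(X)/v>0$.
Thus $\lambda$ has a first zero $u_0\in(0,1)$.

The point $u_0$ is the least positive pole of the Ihara zeta function of
$X$. For a finite connected graph with $\chi<0$, that pole is
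simple~\cite{ks}. (Vertices of degree one may be pruned without changing
the zeta function.) Hence $a=-\lambda'(u_0)$ is positive. Both $u_0$ and
$a$ are algebraic numbers.

Lift $\varphi$ to $Y$. The eigenvalue equation gives, for $f\in l^2(VY)$,
\begin{equation}\label{eq:ground}
  \langle\Delta_u(\varphi f),\varphi f\rangle
  =\lambda(u)\norm{\varphi f}^2
  +u\sum_{xy\in EY}\varphi(x)\varphi(y)\abs{f(x)-f(y)}^2 .
\end{equation}
In particular $\Delta_u\geq\lambda(u)$.

For a self-adjoint equivariant operator $A$, let $\nu_-(A)$ and $\nu_+(A)$
be the traces of its spectral projections for $(-\infty,0)$ and
$(-\infty,0]$. They are the largest von Neumann dimensions of closed
invariant subspaces on which the form of $A$ is negative, respectively
nonpositive. So they do not change when $A$ is replaced by $PAP$, with $P$
equivariant, positive and invertible.

\begin{Prop}\label{prop:boundary}
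The function $\log\Det_\Gamma\Delta_u$ continues analytically along
$(0,u_0)$, where it is real, and into the lower half of a disk centered at
$u_0$. For small $s>0$ the limit
\[
  \nu(s)=\frac1\pi\lim_{y\downarrow0}\Im\log\Det_\Gamma\Delta_{u_0+s-iy}
\]
exists, and $\nu_-(\Delta_{u_0+s})\leq\nu(s)\leq\nu_+(\Delta_{u_0+s})$.
\end{Prop}

\begin{proof}
For small $\eta>0$,
\[
  \Delta_{u_0}-\eta\Delta'_{u_0}=\Delta_{u_0-\eta}-\eta^2Q
  \geq a\eta-O(\eta^2).
\]
Fix $\eta$ for which the right side is positive, and put
$\Xi(u)=e^{-u/\eta}\Delta_u$. Then $-\Xi'(u_0)$ is positive and invertible.
For real $x$ and $y$, write $\Xi(x-iy)=A_y+iyB_y$ with self-adjoint
operators
\[
  A_y=\Xi(x)+O(y^2),\qquad B_y=-\Xi'(x)+O(y^2).
\]
Near $u_0$ the operator $B_y$ is positive and invertible, so for $y>0$ the
spectrum of $\Xi(x-iy)$ lies in the open upper half plane. On $(0,u_0)$,
$\Xi$ is itself positive and invertible. Thus
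$\Tr_\Gamma\Log\Xi(u)+vu/\eta$, with the principal logarithm, is the
required continuation.

Fix $x=u_0+s$. Let $P=B_y^{-1/2}$ and $P_t=(1-t)I+tP$ for $0\leq t\leq1$.
Each $P_t\Xi P_t$ has positive invertible imaginary part, and
\[
  \frac{d}{dt}\Tr_\Gamma\Log(P_t\Xi P_t)=2\Tr_\Gamma(P_t^{-1}P_t')
\]
is real. Therefore
\[
  \Im\Tr_\Gamma\Log\Xi(x-iy)=\Tr_\Gamma\arg(PA_yP+iy).
\]
Here $PA_yP=A+O(y^2)$, where $A=B_0^{-1/2}A_0B_0^{-1/2}$. The function
$t\mapsto\arg(t+iy)$ has derivative bounded by $1/y$, so replacing $PA_yP$
by $A$ changes the trace by $O(y)$. By bounded convergence,
$\Tr_\Gamma\arg(A+iy)$ tends to $\frac\pi2(\nu_-(A)+\nu_+(A))$. Finally,
$\nu_\pm(A)=\nu_\pm(\Delta_x)$.
\end{proof}

\subsection{Transcendence}
\begin{Thm}\label{thm:amenable}
Let $\Gamma$ be infinite and amenable, and let $Y$ be a connected
$\Gamma$-graph. Suppose that $Z_Y'/Z_Y$ is algebraic, as it is when $Z_Y$
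is algebraic. Then $\Gamma$ is virtually nilpotent of odd growth degree.
If $\Gamma$ is also virtually abelian, then it is virtually $\Z$.
\end{Thm}

\begin{proof}
As noted above, we may assume $\chi(X)<0$. Let $\mathcal N(s)$ be the trace
of the spectral projection for $[0,s]$ of $\Delta_1$, the combinatorial
Laplacian of $Y$. Since $Y$ is infinite and connected, $\mathcal N(s)\to0$
as $s\to0$. We use the following consequence of theorems of Kesten, Gromov
and Varopoulos~\cite[Theorem 2.55(5)]{lueck}. For infinite amenable
$\Gamma$, we have $\mathcal N(s)>0$ for all $s>0$, and
\begin{equation}\label{eq:ns}
 \liminf_{s\to0}\frac{\log\mathcal N(s)}{\log s}=
 \begin{cases}
  d/2&\text{if $\Gamma$ is virtually nilpotent of growth degree $d$,}\\
  \infty&\text{otherwise.}
 \end{cases}
\end{equation}
The sum in~\eqref{eq:ground} is comparable to $\langle\Delta_1f,f\rangle$,
and $\lambda(u_0+s)\sim-as$. So Proposition~\ref{prop:boundary} and the
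variational description of $\nu_\pm$ give a constant $C$ with
\begin{equation}\label{eq:compare}
  \mathcal N(s/C)\leq\nu(s)\leq\mathcal N(Cs)
\end{equation}
for small $s$.

The derivative of $\log\Det_\Gamma\Delta_u$ is algebraic and has rational
Taylor coefficients, so it is algebraic over $\Q(u)$. Its Puiseux expansion
at the algebraic point $u_0$ therefore has algebraic coefficients.
Integrating,
\[
  \log\Det_\Gamma\Delta_u=\text{const}+\beta\log(u_0-u)
  +\sum_{\kappa\neq0}c_\kappa(u_0-u)^\kappa ,
\]
with rational exponents $\kappa$ and algebraic $c_\kappa$. All coefficients
are real, since the left side is real for $u<u_0$. Continuing through the
lower half plane gives
\[
  \nu(s)=\beta+\frac1\pi\sum_{\kappa\neq0}c_\kappa\sin(\pi\kappa)\,s^\kappa .
\]
By~\eqref{eq:compare}, $\nu(s)$ is positive and tends to zero. Taking the
leading term,
\begin{equation}\label{eq:leading}
  \nu(s)\sim\frac c\pi\,s^\kappa,\qquad
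  \text{with $c\neq0$ algebraic and $\kappa\notin\Z$.}
\end{equation}
Now~\eqref{eq:ns} and~\eqref{eq:compare} show that $\Gamma$ is virtually
nilpotent and that $d=2\kappa$ is odd.

Suppose $\Gamma$ is virtually abelian. Passing to a subgroup of finite
index, we may assume $\Gamma=\Z^d$. The Fourier transform turns $\Delta_u$
into a family of $v\times v$ matrices $M_u(\theta)$,
$\theta\in[-\pi,\pi]^d$, which are Hermitian for real $u$. Then
$\nu_-(\Delta_u)$ and $\nu_+(\Delta_u)$ are the average numbers of negative
and of nonpositive eigenvalues. Let $\lambda(u,\theta)$ be the least
eigenvalue.

Identity~\eqref{eq:ground} also holds for functions with
$f(gx)=e^{i\theta\cdot g}f(x)$, if the sums are taken over $X$. Choose a
vertex $x$ where $\abs f$ is largest, and join it to its translates under
the $d$ generators by paths of bounded length. This shows that
$\lambda(u_0,\theta)\geq c'\abs\theta^2$ for some $c'>0$. Also, $0$ is a
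simple eigenvalue of $M_{u_0}(0)$. So for small $s$, only the least
eigenvalue of $M_{u_0+s}(\theta)$ can be nonpositive, and only when
$\abs\theta=O(\sqrt s)$. In that range
\[
  \lambda(u_0+s,\theta)=-as+b(\theta)+O(s^{3/2}),
\]
where $b$ is a positive definite quadratic form. The coefficients of $b$
are algebraic, because $\lambda(u,\theta)$ is a simple root of a
characteristic polynomial whose Taylor coefficients at $(u_0,0)$ are
algebraic. If $\omega_d$ is the volume of the unit ball, then
\[
  \nu(s)\sim\frac{\omega_d\,(as)^{d/2}}{(2\pi)^d\sqrt{\det b}} .
\]
As $d$ is odd, $\omega_d$ is a rational multiple of $\pi^{(d-1)/2}$.
Comparison with~\eqref{eq:leading} shows that $\pi^{(d-1)/2}$ is algebraic.
Hence $d=1$.
\end{proof}

\begin{Remark}
If $\Gamma$ is virtually nilpotent of odd growth degree but not virtually
abelian, the theorem does not decide whether a given $Z_Y$ is algebraic.
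Theorem~\ref{thm:main} will show that some $Z_Y$ is not.
\end{Remark}

\begin{Thm}\label{thm:abelian}
Let $\Gamma$ be virtually $\Z^d$ with $d\geq2$, and let $Y$ be a connected
$\Gamma$-graph. There is a finite set $\Sigma\subset\C$ such that $Z_Y$
continues analytically along every path in $\C-\Sigma$ starting near $0$.
The resulting Riemann surface has infinitely many sheets.
\end{Thm}

\begin{proof}
Passing to $\Z^d$ multiplies $Z_Y'/Z_Y$ by a constant. For $\Z^d$,
\[
  \frac{Z_Y'}{Z_Y}=-\frac{2\chi(X)u}{1-u^2}
  -\Tr_\Gamma(\Delta_u^{-1}\Delta_u').
\]
This is a convergent series with integer coefficients. It is also the
constant term, with respect to the generators of $\Z^d$, of a rational
function. Such a constant term satisfies a linear differential equation
with polynomial coefficients~\cite{lipshitz}. Let $\Sigma$ be the set of
finite singular points of the equation of least order. Then $Z_Y'/Z_Y$
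continues along all paths in $\C-\Sigma$, and by integration so does $Z_Y$.

By the theorems of Chudnovsky and Katz (see~\cite{dgs}), the equation of
least order of a convergent series with integer coefficients has only
regular singular points. So if $Z_Y$ had finitely many branches, the
elementary symmetric functions of the branches of $Z_Y'/Z_Y$ would be
single valued and of moderate growth, hence rational. This contradicts
Theorem~\ref{thm:amenable}.
\end{proof}

\section{Regular graphs}\label{sec:regular}
The matrix in Theorem~\ref{thm:generic} may have negative entries, and a
matrix over a proper subgroup does not define a connected graph. Comparing
a regular graph with a double cover removes both difficulties.

\begin{Prop}\label{prop:realize}
Let $g_1,\dots,g_k$ be the chosen generators of $\Gamma$. Let $W$ be a
square matrix over $\Z[\Gamma]$, and put
$f(z)=\Det_\Gamma(I-z(W+W^*))$. There is a connected regular $\Gamma$-graph
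$Y$ of width at most $8(\abs W+k)$ with
\[
  (\deg Z_Y)^2\geq\tfrac12\deg f .
\]
In particular, $Z_Y$ is transcendental if $f$ is.
\end{Prop}

\begin{proof}
Let $W$ have size $v$, and write $W=W_+-W_-$, separating the positive and
negative coefficients. Let $W_0$ have $1+g_1+\dots+g_k$ in position $(1,1)$
and $1$ everywhere else. For a diagonal matrix $\Lambda$ of nonnegative
integers, put $P_\pm=4W_\pm+2W_0+\Lambda$. Let $Y_1$ and $Y_2$ be the
$\Gamma$-graphs with voltage matrices
\[
  P_++P_-\qquad\text{and}\qquad
  \begin{pmatrix}P_+&P_-\\P_-&P_+\end{pmatrix}.
\]
Both are connected because of $W_0$, and both have width at most
$8(\abs W+k)$. When $\Lambda=0$, all degrees in $Y_1$ are multiples of $4$,
and each unit added to $\Lambda$ raises one degree by $4$. So $\Lambda$ can
be chosen to make $Y_1$ regular, say of degree $q+1$. Then $Y_2$ is regular
of the same degree.

The adjacency matrix of $Y_2$ is conjugate, by a constant matrix, to the
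direct sum of the adjacency matrix of $Y_1$ and $4(W+W^*)$.
By~\eqref{eq:ihara},
\[
  \frac{Z_{Y_1}(u)}{Z_{Y_2}(u)}
  =(1-u^2)^{-\chi(Y_1/\Gamma)}(1+qu^2)^v f(z),\qquad z=\frac{4u}{1+qu^2}.
\]
Since $[\C(u):\C(z)]=2$, we get
$\deg Z_{Y_1}\cdot\deg Z_{Y_2}\geq\frac12\deg f$. One of $Y_1$ and $Y_2$ is
therefore the required graph.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group. There are constants $c,C>0$
such that the following hold for all large $n$.
\begin{enumerate}
\item If $\Gamma$ is virtually $\Z$, then
$2^{cn}\leq\sigma_\Gamma(n)\leq2^{Cn}$.
\item If $\Gamma$ contains a free group of rank two, then
$\sigma_\Gamma(n)\geq2^{cn^2}$. If $\Gamma$ is virtually free, then
$\sigma_\Gamma(n)\leq2^{Cn^2}$.
\item If $\Gamma$ has a finitely generated amenable subgroup that is not
virtually cyclic, then some connected $\Gamma$-graph has a transcendental
zeta function, and $\sigma_\Gamma(n)=\infty$.
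\end{enumerate}
In each case, the lower bound is attained by regular graphs.
\end{Thm}

\begin{proof}
(1) The upper bound follows from Clair's bound~\cite{clair} by the finite
index argument of Theorem~\ref{thm:extend}. For the lower bound, let $t$
have infinite order and let $W$ be diagonal with entries $t+3j$,
$j=1,\dots,d$. With $x=1/z$,
\[
  \frac{d}{dx}\log\bigl(x^df(1/x)\bigr)
  =\sum_{j=1}^d\frac1{\sqrt{(x-6j)^2-4}}.
\]
The terms have disjoint sets of branch points, so $\deg f\geq2^d$. Since
$\abs W=d\abs t$, Proposition~\ref{prop:realize} applies with $d$
proportional to $n$.

(2) The upper bound is Theorem~\ref{thm:extend}. Let $t_1,t_2\in\Gamma$
freely generate a free subgroup, and take $E$ from
Theorem~\ref{thm:generic}. Then $E+J=W+W^*$, where $W$ is the sum of $E/2$
and the blocks $(i,-i)$ of $J$ with $i>0$. We have
$\abs W=2d(\abs{t_1}+\abs{t_2})$ and $\deg f\geq2^{d(d+1)/6}$. Again apply
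Proposition~\ref{prop:realize}.

(3) Let $\Gamma_0$ be the subgroup. If it is virtually nilpotent, then it
contains $\Z^2$, and we replace it by $\Z^2$. Let $W$ be the sum of a finite
set of generators of $\Gamma_0$. This defines a connected regular
$\Gamma_0$-graph, whose zeta function is transcendental by
Theorem~\ref{thm:amenable}. By~\eqref{eq:ihara}, $f$ is transcendental too,
and Proposition~\ref{prop:realize} finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{Example}[A tree with loops]
Let $Y$ be the Cayley tree of the free group of rank $r$, with a loop added
at each vertex. Then $K=1-2u+(2r+1)u^2$, and every entry of $T$ is $u/K$.
By symmetry all the $R_i$ equal one series $\rho$, and~\eqref{eq:crit}
becomes
\[
  (2r-1)u\rho^2-K\rho+u=0 .
\]
Theorem~\ref{thm:formula} gives
\[
  Z_Y(u)=\frac{\rho\,(1-\rho^2)^{r-1}}{u\,(1-u^2)^r}.
\]
The discriminant $K^2-4(2r-1)u^2$ has four simple zeros, so $Z_Y$ lives on a
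torus. For $r=1$ this is the first graph in the table of~\cite{clair}.
Without the loops, $K=1+(2r-1)u^2$ and $\rho=u$, and the theorem returns
$Z_Y=1$.
\end{Example}

\begin{Example}[Exactly $2^n$ sheets]
Take a path on $n\geq2$ vertices, double every edge, and add a loop at each
end. This graph is $4$-regular and has $n$ distinct eigenvalues
$\lambda_j$. Its Cartesian product $Y$ with the line is a $\Z$-graph of
width $n$. Put $p_\mu=1-\mu u+5u^2$. Then
$\Det_\Z\Delta_u=\prod_j(u/\rho_j)$, where $\rho_j$ is the root of
$u\rho^2-p_{\lambda_j}\rho+u$ that vanishes at $u=0$. The discriminant of
this quadratic is $p_{\lambda_j-2}\,p_{\lambda_j+2}$.

The polynomials $p_\mu$ are pairwise coprime, and only $p_{\pm2\sqrt5}$ are
squares. A nonempty product of distinct discriminants contains two factors
$p_\mu$, $p_{\mu'}$ that occur once each, with $\mu-\mu'$ a positive
multiple of $4$. So no such product is a square, and the $\rho_j$ generate
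a field of degree $2^n$. Each nontrivial automorphism inverts some of the
$\rho_j$, and so changes the order of $\prod_j\rho_j$ at $u=0$. Hence
$\deg Z_Y=2^n$, and $\sigma_\Z(n)=2^n$.
\end{Example}

\begin{Example}[No continuation]
Theorem~\ref{thm:abelian} does not extend to all amenable groups.
Grigorchuk and \.Zuk~\cite{gz} found a $4$-regular Cayley graph $Y$ of the
lamplighter group whose spectral measure $\mu$ has a dense set of atoms in
$[-4,4]$. With $x=3u+1/u$,
\[
  \frac{Z_Y'}{Z_Y}=\frac{2u}{1-u^2}-\frac1u
  -\frac{dx}{du}\int\frac{d\mu(\lambda)}{x-\lambda}.
\]
Let $u_1$ be a nonreal point of the circle $\abs u=3^{-1/2}$ lying over an
atom of mass $m$. As $u\to u_1$ radially, $x$ approaches the atom
nontangentially, so $(u-u_1)Z_Y'/Z_Y\to-m$. Such points are dense in the
circle, which is therefore a natural boundary for $Z_Y$. This is the last
of the possibilities raised in~\cite{clair}, and graphs of this kind were
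suggested as candidates in~\cite{grid}.
\end{Example}

\end{document}
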